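\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\scrP}{{\mathscr P}}
\newcommand{\scrK}{{\mathscr K}}
\newcommand{\scrE}{{\mathscr E}}
\newcommand{\scrT}{{\mathscr T}}
\newcommand{\scrX}{{\mathscr X}}
\newcommand{\al}{\alpha}
\newcommand{\ep}{\epsilon}
\newcommand{\convas}{\xrightarrow{\,P_0\text{-a.s.}\,}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Everywhere consistent posteriors\\ in dominated models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Doob's theorem gives posterior consistency outside a null-set of the prior. We show that, in every dominated model for i.i.d.\ data, the prior can be chosen so that this null-set is empty. A parameter with values in a separable metric space has an everywhere consistent posterior, for some prior, if and only if it has a consistent estimator. In particular, every Hellinger separable model carries a prior whose posterior is almost surely Hellinger consistent at every point of the model. No compactness, entropy, likelihood-ratio or Kullback-Leibler condition is imposed, and the priors in question are dense in total variation. One prior can also follow the pointwise rates of a given estimator, on any countable scale of rates, with $n/\log^2n$ in place of the sample size $n$. The prior is obtained from the Lagrange multipliers of a concave maximization problem, whose solution also supplies the tests.
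\end{abstract}

\section{Introduction and main result}
\label{sec:intro}

Criteria for posterior consistency tell us that a prior works if it has certain properties. They leave open whether a given model has any prior that works. This paper settles that question for dominated models and i.i.d.\ data.

\subsection{Introduction}

Let $X^n=(X_1,\ldots,X_n)$ be an i.i.d.\ sample from an unknown member $P_0$ of a dominated model $\scrP$. Writing $p$ for the density of $P$, the posterior for a prior $\Pi$ is
\begin{equation}
\label{eq:posterior}
\Pi(A\,|\,X^n)=\int_A\prod_{i=1}^np(X_i)\,d\Pi(P)\biggm/\int_\scrP\prod_{i=1}^np(X_i)\,d\Pi(P).
\end{equation}
Doob \cite{Doob49} showed that the posterior learns whatever can be estimated consistently, unless $P_0$ lies in a null-set of the prior. Freedman \cite{Freedman63} pointed out that one would like to choose the prior so that this set is empty, and did so for the full model on a countable sample space. He also showed that inconsistency is topologically generic \cite{Freedman65}. Natural priors can fail even for a location parameter \cite{Diaconis86}. Most positive results descend from the following theorem.

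\begin{theorem}[Schwartz \cite{Schwartz65}]
\label{thm:schwartz}
Suppose that there are uniformly consistent tests of $P_0$ against a measurable set $V\subset\scrP$, and that
\begin{equation}
\label{eq:KL}
\Pi\bigl(P:P_0\log(p_0/p)<\delta\bigr)>0\quad\text{for all }\delta>0.
\end{equation}
Then $\Pi(V|X^n)\to0$, $P_0$-almost-surely.
\end{theorem}

To cover every $P_0$ in this way, one needs a model on which \eqref{eq:KL} can hold everywhere. That is a real restriction.

\begin{example}
\label{ex:noKL}
Let $\scrP$ consist of all Lebesgue densities on $[0,1]$, let $\Pi$ be any prior and put $Q=\int P\,d\Pi(P)$. If \eqref{eq:KL} holds, convexity shows that $P_0$ has finite Kullback-Leibler divergence with respect to $Q$. Now choose disjoint intervals $A_j$ with $Q(A_j)\leq\exp(-4^j)$, and let $P_0$ spread mass $2^{-j}$ uniformly over $A_j$, $j\geq1$. The divergence is infinite. So every prior violates \eqref{eq:KL} somewhere.
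\end{example}

The testing condition is restrictive too. In a large model, mixtures of densities far from $P_0$ can imitate $P_0$ up to arbitrarily large sample sizes, and \eqref{eq:KL} then fails to guarantee Hellinger consistency \cite{Barron99}. The known remedies are sieves \cite{Barron99,Ghosal00}, summability conditions on the prior \cite{Walker04} and strengthened identifiability \cite{Bariletto25}. All of these retain \eqref{eq:KL}.

Several results dispense with \eqref{eq:KL}. Le~Cam \cite{LeCam73} uses Hellinger balls of radius of order $n^{-1/2}$, which suits models of small metric dimension; see also \cite{Birge15}. Strasser \cite{Strasser81} derives Bayesian consistency from conditions that make maximum likelihood consistent. Kleijn and Zhao \cite{KleijnZhao}, whose work is the starting point of this paper, allow priors that charge metric balls in exchange for bounds on likelihood ratios. Kleijn \cite{Kleijn21} replaces \eqref{eq:KL} by remote contiguity. In each case something has to be verified about the model, or about the model and the prior together.

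Fewer results concern the existence of good priors. Ritov, Bickel, Gamst and Kleijn \cite{Ritov14} show that uniform $\sqrt n$-consistency of an estimator passes to the posterior, again outside a null-set. Hoffmann, Rousseau and Schmidt-Hieber \cite{Hoffmann15} ask for a generic, adaptive construction of priors with optimal rates, and give $n$-dependent sieve priors under conditions on likelihood ratios. Priors with frequentist coverage have been constructed for a fixed experiment on finite or compact parameter spaces \cite{Muller16,Duanmu20}. Closest in spirit to our result is Ryabko's theorem \cite{Ryabko16} that, on finite alphabets, any sequential predictor is matched in average logarithmic loss by a Bayesian mixture. It concerns time-averaged prediction and does not locate the posterior.

\subsection{Main result}

Let $(\Theta,d)$ be a separable metric space and $f:\scrP\to\Theta$ a parameter of interest. We call the posterior \emph{everywhere consistent for $f$} if, for every $P_0\in\scrP$, the denominator of \eqref{eq:posterior} is $P_0$-almost-surely positive and
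\[
\Pi\bigl(P:d(f(P),f(P_0))>\ep\bigm|X^n\bigr)\convas0\quad\text{for all }\ep>0.
\]

\begin{theorem}
\label{thm:main}
Let $\scrP$ be any dominated model. The following are equivalent.
\begin{itemize}
\item[(i)] There are estimators $T_n=T_n(X^n)$ such that $d(T_n,f(P_0))\to0$ in $P_0$-probability, for every $P_0\in\scrP$.
\item[(ii)] The map $f$ is measurable and there is a prior whose posterior is everywhere consistent for $f$.
\end{itemize}
In that case the priors in (ii) are dense in total variation among all priors, and some of them are discrete.
\end{theorem}

The prior does not depend on $n$, and the posterior is the ordinary one. Existence of consistent estimators was characterized by Le~Cam and Schwartz \cite{LeCam60}; theorem~\ref{thm:main} says that Bayesian consistency meets no further obstruction. The most important case is that of the distribution itself, with the Hellinger metric $H$.

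\begin{theorem}
\label{thm:hell}
Let $\scrP$ be Hellinger separable. For every prior $\Pi_0$ and every $\eta>0$ there is a prior $\Pi$ with $\|\Pi-\Pi_0\|<\eta$ such that, for every $P_0\in\scrP$ and $\ep>0$,
\[
\Pi\bigl(P:H(P,P_0)>\ep\bigm|X^n\bigr)\convas0.
\]
\end{theorem}

Every dominated model on a countably generated $\sigma$-algebra is Hellinger separable. So the theorem applies to \emph{any} family of densities on $\mathbb R^k$, with the prior living on that family. The family need not be closed, convex or $\sigma$-compact.

Section~\ref{sec:cons} contains the construction. Theorems~\ref{thm:hell} and~\ref{thm:main} are derived from it in sections~\ref{sec:sep} and~\ref{sec:marg}. Section~\ref{sec:rates} concerns rates of convergence and section~\ref{sec:disc} gives examples. Appendix~\ref{app:var} holds two variational lemmata, and appendix~\ref{app:proofs} the remaining proofs.

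\subsection*{Two notes on conventions}

The model is dominated by a probability measure $\mu$ on the sample space $\scrX$, and carries a $\sigma$-algebra for which $(P,x)\mapsto p(x)$ is measurable. For discrete priors no such $\sigma$-algebra is needed. Domination cannot be dropped: if \eqref{eq:posterior} is defined under every $P_0$, then $\int P\,d\Pi(P)$ dominates the model.

A \emph{statistic} is a measurable function of finitely many observations with values in $[0,1]$. The expectation of a function $k$ of i.i.d.-$P$ observations is written $Pk$, whatever their number, and $p^n$ denotes the density of $P^n$.

\section{Posterior consistency}
\label{sec:cons}

Given statistics $t_1,t_2,\ldots$, define a pseudo-metric on $\scrP$ by
\[
\rho(P,Q)=\sum_{j\geq1}2^{-j}|Pt_j-Qt_j|.
\]
Consistency in $\rho$ is a weak form of consistency. The next theorem strengthens it by making countably many \emph{semi}-continuous functions consistent as well. Its second assertion is needed only for rates; elsewhere we take $\phi_n=0$.

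\begin{theorem}
\label{thm:core}
Let $c_1,c_2,\ldots:\scrP\to[0,1]$ be lower semi-continuous for $\rho$. Let $\phi_n:\scrX^n\times\scrX^n\to[0,1]$ be two-sample tests with
\begin{equation}
\label{eq:level}
\sup_{P\in\scrP}P^{2n}\phi_n\leq\exp(-\tfrac1{10}\log^2n)\quad\text{for large }n.
\end{equation}
Every total-variation neighbourhood of a prior $\Pi_0$ contains a prior $\Pi$, discrete if $\Pi_0$ is discrete, with the following properties. For every $P_0\in\scrP$ the posterior is almost surely defined, and for all $i\geq1$ and $\ep>0$,
\begin{gather}
\label{eq:coreA}
\Pi\bigl(P:\rho(P,P_0)+|c_i(P)-c_i(P_0)|>\ep\bigm|X^n\bigr)\convas0,\\
\label{eq:coreB}
\int P^n\phi_n(\cdot,X^n)\,d\Pi(P|X^n)\convas0.
\end{gather}
\end{theorem}

Adding statistics to the list $(t_j)$ preserves the hypotheses and strengthens the conclusion, so we assume that the $\phi_n$ occur in it. Put $c=\sum_i2^{-i}c_i$, which is again lower semi-continuous.

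\subsection{A sketch of the proof of theorem~\ref{thm:core}}

We have no lower bound for the denominator of the posterior, so we control the ratio directly. Let $m$ be the marginal density of the data, and $g$ the part of $m$ that comes from distributions we wish to discard. Their posterior mass $g/m$ is the maximizer of $u\mapsto2ug-u^2m$. We maximize an integral of this type over statistics $u$, under constraints that keep $Pu^2$ small for all $P$. The Lagrange multipliers form a discrete measure on the model. Once they are added to the prior, stationarity bounds $g/m$ by $u$, and the constraints make $u$ small under every $P_0$. This step resembles the optimality condition for a reverse information projection \cite{Larsson25}.

The difficulty is to say which distributions should be discarded, because tests fixed in advance need not detect a large value of $c$. We let the constraint for $P$ read, roughly, $n^2Pu^2\leq1+c(P)$. By complementary slackness this is an equality at every new atom of the prior. If such an atom $P$ gives $u^2$ the same expectation as $P_0$ does, it follows that $c(P)\leq c(P_0)$. Semi-continuity provides the opposite inequality. Thus $u$ itself supplies the missing tests.

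This is circular, since $g$ depends on the tests and the tests depend on $u$. The main estimate shows that the dependence is weak enough to leave the problem concave. Finally, the statistic for one sample size can serve as a test only at much larger sample sizes. Until then, the corresponding atoms are discarded outright if their bound on $c$ is clearly too large. The weights below are chosen to make this affordable.

\subsection{Tests that depend on the prior}
\label{sub:tests}

Fix $0<\eta<1/10$ and an integer $n_0$, to be taken large. The set $I$ of \emph{labels} consists of the pairs $\al=(n_\al,\gamma_\al)$ with $n_\al\geq n_0$ and $\gamma_\al\in\{1/n_\al,2/n_\al,\ldots,1\}$. Define
\[
w_\al=\exp\bigl((\log n_\al)^{(4+\gamma_\al)/3}\bigr),\qquad a_\al=n_\al^2w_\al,\qquad s_\al=n_\al^{-3},
\]
and, for $n\geq n_0$,
\[
N_n=\lfloor n^{1/10}\rfloor,\qquad B_n=\lfloor n/N_n\rfloor,\qquad\tau_n=N_n^{-3},\qquad\zeta_n=(\log\log n)^{-1/2}.
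\]
We drop the index $n$ where possible. For labels $\al,\beta$, write
\[
\al\prec\beta\quad\text{if}\quad n_\beta>N_{n_\al}\ \text{ and }\ \gamma_\beta\geq\gamma_\al+\zeta_{n_\beta}.
\]

Let $U$ be the set of families $u=(u_\al)_{\al\in I}$ with $u_\al\in L_2(\mu^{n_\al})$ and $0\leq u_\al\leq1$. It is a closed, bounded, convex subset of the Hilbert space with squared norm $\sum_\al s_\al\|u_\al\|_2^2$, and hence weakly compact.

A \emph{monomial} is a formal finite product of factors $u_\al(X_S)$ and $t_j(X_S)$, where each $S$ is an ordered tuple of distinct indices of the appropriate length. Different factors may share observations. Enumerate the monomials as $k_1,k_2,\ldots$. For given $u\in U$ each monomial is a statistic, and we let $\scrT_u$ be the topology on $\scrP$ generated by the maps $P\mapsto Pk_j$. It is at least as strong as that of $\rho$. Let $\scrK_n$ consist of
\begin{itemize}
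\item the squares $u_\al(X^{n_\al})^2$ with $n_\al\leq N$;
\item those $k_j$, $j\leq N$, that have at most $N$ factors and involve only $X_1,\ldots,X_N$.
\end{itemize}
Then $|\scrK_n|\leq2N^2$, and each monomial lies in $\scrK_n$ for all large $n$.

Split off from $X^n$ disjoint blocks $Y_1,\ldots,Y_B$ of length $N$. With $Z_k=\sum_{b=1}^B(k(Y_b)-Pk)$, measure the misfit of $P$ to the data by
\begin{equation}
\label{eq:e}
e_n(P,X^n;u)=P^n\phi_n(\cdot,X^n)+\sum_{k\in\scrK_n}\sum_{\pm}\exp\bigl(\pm\tau Z_k-B\tau^2\bigr).
\end{equation}
This depends only on the $u_\al$ with $n_\al\leq N$. Moreover,
\begin{equation}
\label{eq:fit}
e_n(P,X^n;u)<1\quad\Longrightarrow\quad\Bigl|\frac1B\sum_{b}k(Y_b)-Pk\Bigr|<\tau\quad\text{for all }k\in\scrK_n.
\end{equation}
Finally, put
\begin{equation}
\label{eq:G}
G_P(u)=\sum_{\al\in I}\Bigl(2a_\al P\bigl(u_\al\,e_{n_\al}(P,\cdot\,;u)\bigr)-s_\al Pu_\al^2\Bigr).
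\end{equation}

\begin{lemma}
\label{lem:G}
If $n_0$ is large enough, the following hold.
\begin{itemize}
\item[(i)] For every $\beta\in I$, $\ \sum_{\al\prec\beta}2a_\al\leq w_\beta^{1/2}$ and $w_\beta\geq4n_\beta^2$.
\item[(ii)] $\sum_\al2a_\al\sup_{P,u}Pe_{n_\al}(P,\cdot\,;u)\leq\eta$ and $\sum_\al s_\al\leq\eta$. In particular \eqref{eq:G} converges uniformly and $|G_P(u)|\leq\eta$.
\item[(iii)] For each $u$, the map $P\mapsto G_P(u)$ is $\scrT_u$-continuous.
\item[(iv)] For each $P$, the map $u\mapsto G_P(u)$ is norm-continuous and concave.
\item[(v)] If $u,u+v\in U$ and the only non-zero coordinate of $v$ is $v_\al\geq0$, then
\[
G_P(u+v)-G_P(u)\geq2a_\al P\bigl(v_\al\,e_{n_\al}(P,\cdot\,;u)\bigr)-3s_\al Pv_\al.
\]
\end{itemize}
\end{lemma}

From here on $n_0$ is fixed accordingly.

\subsection{Existence of the prior}
\label{sub:prior}

We first prepare $\Pi_0$. By the Halmos-Savage theorem \cite{Halmos49}, applied to $\{P^n:P\in\scrP\}$ for each $n$, there is a discrete prior $\Pi'$ such that $P^n\ll\int Q^n\,d\Pi'(Q)$ for all $P$ and $n$. Put $\Pi_1=(1-\eta)\Pi_0+\eta\Pi'$, and define
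\[
r_n=2\tau_n+\sum_{j:\,t_j\notin\scrK_n}2^{-j},\qquad\omega_r(P)=c(P)-\inf\{c(Q):\rho(P,Q)<r\}.
\]
Note that $r_n\to0$.

\begin{lemma}
\label{lem:base}
There are a measure $\Lambda_0\leq\Pi_1$, equivalent to $\Pi_1$ and of mass at least $1-\eta$, and measurable sets $K_n\subset\scrP$, such that
\[
\sup_{P\in K_n}\omega_{2r_n}(P)\to0,\qquad\sum_{\al\in I}2a_\al\Lambda_0(\scrP\setminus K_{n_\al})\leq\eta.
\]
\end{lemma}

The objective of the maximization problem is
\[
h_0(u)=\int\Bigl(G_P(u)+\sum_{\al\in I}2a_\al1\{P\notin K_{n_\al}\}Pu_\al\Bigr)\,d\Lambda_0(P).
\]
Its constraints are indexed by $J=\{(\beta,P)\in I\times\scrP:c(P)\leq\gamma_\beta\}$ and involve the functions
\begin{equation}
\label{eq:h}
\begin{split}
h_{\beta,P}(u)&=1+c(P)-n_\beta^2Pu_\beta^2+R_{\beta,P}(u),\\
R_{\beta,P}(u)&=\frac1{w_\beta}\Bigl(G_P(u)+\sum_{\al\prec\beta}2a_\al Pu_\al\Bigr).
\end{split}
\end{equation}
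By lemmata~\ref{lem:G} and~\ref{lem:base}, $h_0$ and all $h_j$, $j\in J$, are concave and norm-continuous on $U$, and
\begin{equation}
\label{eq:small}
|h_0|\leq2\eta,\qquad|R_{\beta,P}|\leq1/n_\beta,\qquad h_j\leq3.
\end{equation}
Let $\ell^1_+(J)$ be the cone of non-negative summable families on $J$; each of them has countable support. The Lagrangian is
\[
L(\lambda,u)=h_0(u)+\sum_{j\in J}\lambda_jh_j(u)\in[-\infty,\infty),\qquad\lambda\in\ell^1_+(J),\ u\in U.
\]
Multipliers need not exist for infinitely many constraints, but they do after a perturbation that is almost constant far out.

\begin{lemma}
\label{lem:saddle}
There exist $u\in U$, $\lambda\in\ell^1_+(J)$ with $\|\lambda\|_1\leq2\eta$, and $\xi:J\to[0,1]$, such that
\begin{itemize}
\item[(i)] $\{j:\xi_j<1-\ep\}$ is finite for every $\ep>0$;
\item[(ii)] $h_j(u)+\xi_j\geq0$ for all $j\in J$, with equality if $\lambda_j>0$;
\item[(iii)] $u$ maximizes $L(\lambda,\cdot)$ over $U$, and the maximum is finite.
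\end{itemize}
\end{lemma}

Fix such $u,\lambda,\xi$ and define the prior by
\begin{equation}
\label{eq:prior}
\Lambda_\beta=\frac1{w_\beta}\sum_P\lambda_{\beta,P}\,\delta_P,\qquad\Lambda=\Lambda_0+\sum_{\beta\in I}\Lambda_\beta,\qquad\Pi=\frac{\Lambda}{\Lambda(\scrP)}.
\end{equation}
It is convenient to keep track of the label. We therefore regard $\Pi$ and its posterior as distributions of a pair $(\beta,P)$, with $\beta\in I\cup\{0\}$ and a likelihood that depends on $P$ alone. The relation $\al\prec0$ is taken to be false.

\begin{lemma}
\label{lem:post}
For $\al\in I$ and $n=n_\al$, let
\[
\Delta_\al(\beta,P)=e_n(P,X^n;u)+1\{\al\prec\beta\}+1\{\beta=0,\,P\notin K_n\}.
\]
Then, almost surely under every $P_0\in\scrP$,
\[
\int(1\wedge\Delta_\al)\,d\Pi(\beta,P|X^n)\leq u_\al(X^n)+1/n.
\]
\end{lemma}

Now fix $P_0$. Let $\al_n$ be the label with sample size $n$ and the smallest $\gamma$ such that $\gamma\geq c(P_0)$. Let $W_n$ be the set of pairs $(\beta,P)$ such that
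\begin{equation}
\label{eq:match}
|Pk-P_0k|\leq2\tau_n\quad\text{for all }k\in\scrK_n,
\end{equation}
and either $\beta=0$ and $P\in K_n$, or $\lambda_{\beta,P}>0$ and $\al_n\not\prec\beta$. Lemma~\ref{lem:post} will show that the posterior concentrates on $W_n$. The last lemma shows that this is enough.

\begin{lemma}
\label{lem:W}
If $(\beta_n,P_n)\in W_n$ along a subsequence, then $\rho(P_n,P_0)\to0$ and $c_i(P_n)\to c_i(P_0)$ for every $i$, along that subsequence.
\end{lemma}

\section{Posterior consistency on separable models}
\label{sec:sep}

The Hellinger metric has the same topology as $d_{TV}(P,Q)=\sup_A|P(A)-Q(A)|$. Let $Q_1,Q_2,\ldots$ be dense in $\scrP$. Take as statistics the indicators of the sets $A_{ij}=\{q_i>q_j\}$ of Yatracos \cite{Yatracos85}.

\begin{lemma}
\label{lem:TV}
The functions $c_i(P)=d_{TV}(P,Q_i)$ are lower semi-continuous for the resulting pseudo-metric $\rho$.
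\end{lemma}

Theorem~\ref{thm:hell} follows. Given $P_0$ and $\ep>0$, choose $i$ with $c_i(P_0)<\ep$. By theorem~\ref{thm:core} the posterior concentrates on $\{c_i<2\ep\}$, and on that set $d_{TV}(P,P_0)<3\ep$. The device of turning weak into strong convergence by means of distances to a dense sequence comes from the theory of Kadec renormings; compare \cite{Davis73}.

\begin{remark}
For discrete priors separability is also necessary, because the atoms of an everywhere Hellinger consistent prior are dense in the model.
\end{remark}

\section{Marginal consistency}
\label{sec:marg}

A consistently estimable parameter need not be continuous in any of the usual topologies on the model. It is nevertheless controlled by countably many semi-continuous functions. Let $\theta_1,\theta_2,\ldots$ be dense in $\Theta$ and, given estimators $T_n$, define
\begin{equation}
\label{eq:cim}
t_{i,m}=1\wedge d(T_m,\theta_i),\qquad c_{i,m}(P)=\sup_{n\geq m}|Pt_{i,n}-Pt_{i,m}|.
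\end{equation}
Each $c_{i,m}$ is a supremum of $\rho$-continuous functions, for the $\rho$ defined by the $t_{i,m}$. So it is lower semi-continuous.

\begin{lemma}
\label{lem:baire}
Suppose that $T_n$ is consistent for $f$ at every point of $\scrP$. Then $f$ is measurable. For every $P_0$ and $0<\ep<1/5$ there are $i,m$ such that
\[
|Pt_{i,m}-P_0t_{i,m}|<\ep,\quad|c_{i,m}(P)-c_{i,m}(P_0)|<\ep\quad\Longrightarrow\quad d(f(P),f(P_0))<6\ep.
\]
\end{lemma}

Together with theorem~\ref{thm:core}, this proves that (i) implies (ii) in theorem~\ref{thm:main}, as well as the statements on density and discreteness. The converse is standard and is proved in the appendix. Since countably many lists of statistics and functions can be merged, we also obtain the following.

\begin{corollary}
\label{cor:many}
Given countably many consistently estimable parameters, one prior is everywhere consistent for all of them. On a separable model it can be chosen to be everywhere Hellinger consistent as well.
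\end{corollary}

\section{Posterior rates of convergence}
\label{sec:rates}

The rate of an estimator usually depends on $P_0$, for example through its smoothness. The prior can be made to follow this dependence. Let $\scrE$ be a countable family of positive, non-increasing sequences, such as all $n^{-r}$ with rational $r>0$, and put
\[
m_n=\bigl\lfloor n/\lceil\log^2n\rceil\bigr\rfloor.
\]

\begin{theorem}
\label{thm:rates}
Let $T_n$ be consistent for $f$ at every point of a dominated model $\scrP$. Every total-variation neighbourhood of a prior $\Pi_0$ contains a prior $\Pi$ that is everywhere consistent for $f$ and has the following property. For every $P_0\in\scrP$ and every $(\ep_n)\in\scrE$ such that $d(T_n,f(P_0))=O_{P_0}(\ep_n)$, there is an $M>0$ with
\[
\Pi\bigl(P:d(f(P),f(P_0))>M\ep_{m_n}\bigm|X^n\bigr)\convas0.
\]
\end{theorem}

So an adaptive estimator, in any separable metric, yields an adaptive posterior up to a logarithmic factor. For pointwise rates this gives an existence answer to the question of \cite{Hoffmann15}, in all dominated i.i.d.\ models. The proof uses the two-sample tests of theorem~\ref{thm:core}, with a blocking argument in the style of \cite{Nemirovsky83}.

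The theorem of Ghosal, Ghosh and van~der~Vaart \cite{Ghosal00} requires a sieve, an entropy bound and prior mass in second-order Kullback-Leibler neighbourhoods. If the prior may be perturbed slightly, mass in Hellinger balls can replace all three.

\begin{corollary}
\label{cor:balls}
Let $\scrP$ be Hellinger separable and suppose that $n\ep_n^2\geq1$ for all sequences in $\scrE$. Every total-variation neighbourhood of a prior $\Pi_0$ contains an everywhere Hellinger consistent prior $\Pi$ with the following property. Whenever $P_0\in\scrP$ and $(\ep_n)\in\scrE$ satisfy
\begin{equation}
\label{eq:balls}
\Pi_0\bigl(P:H(P,P_0)\leq\ep_n\bigr)\geq e^{-n\ep_n^2}\quad\text{for large }n,
\end{equation}
there is an $M>0$ such that $\Pi(P:H(P,P_0)>M\ep_{m_n}\,|\,X^n)\to0$, $P_0$-almost-surely.
\end{corollary}

\section{Some examples, conclusions and discussion}
\label{sec:disc}

\subsection{Some examples}

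\begin{example}
Let $\scrP$ be any family of Lebesgue densities on $\mathbb R$. The sample extremes estimate the endpoints of the support consistently, in the extended real line. By corollary~\ref{cor:many}, some prior on $\scrP$ is everywhere consistent both for the endpoints and in Hellinger distance. This includes the support boundary models of \cite{KleijnZhao}. Explicit priors are treated there, under a uniform lower bound for the mass near the boundary and bounds on likelihood ratios. For existence, neither is needed.
\end{example}

\begin{example}
Let $\scrP$ consist of all Lebesgue densities on $\mathbb R$ with a finite first moment. The mean is discontinuous in Hellinger distance at every point, so Hellinger consistency says nothing about it. The sample mean is consistent, however, and theorem~\ref{thm:main} gives a prior whose posterior for the mean is consistent at every such density.
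\end{example}

\begin{example}
Let $\scrP$ be a family of densities on $\mathbb R^k$ and let $F_1,F_2,\ldots$ be submodels that are relatively closed for weak convergence. Log-concavity, symmetry and independence of coordinates are hypotheses of this kind. Take bounded continuous statistics that generate the weak topology, and $c_i=1\{P\notin F_i\}$. Theorem~\ref{thm:core} gives one prior such that $\Pi(F_i|X^n)\to1\{P_0\in F_i\}$ almost surely, for all $i$ and all $P_0\in\scrP$.
\end{example}

\subsection{Conclusions and discussion}

Conditions on entropy, likelihood ratios and Kullback-Leibler neighbourhoods serve to verify that a particular prior is consistent. They play no role in deciding whether a consistent prior exists. In dominated i.i.d.\ models that depends only on whether the parameter can be estimated at all, and every prior is then arbitrarily close to one that works everywhere.

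These are existence results. They do not validate any given prior, and they provide no algorithm. The prior also has to depend on the parameter of interest, as the examples of \cite{Ritov14} suggest. Already in the Bernoulli model, the indicator of each single point is consistently estimable and requires an atom at that point, so corollary~\ref{cor:many} fails for uncountable families. We do not know whether the factor $\log^2n$ in theorem~\ref{thm:rates} can be removed in this generality. Nor do we know how far the results extend to dependent data, since lemma~\ref{lem:G} relies on the independence of the blocks.

\appendix

\section{Two variational lemmata}
\label{app:var}

The first lemma is a form of the minimax theorem.

\begin{lemma}[Fan \cite{Fan57}]
\label{lem:fan}
Consider a family of real-valued, concave, upper semi-continuous functions on a compact convex subset $U$ of a Hausdorff topological vector space. If every finite convex combination of them has a non-negative maximum, then there is a point of $U$ at which all of them are non-negative.
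\end{lemma}

The second is a version of Stegall's variational principle \cite{Stegall78}. We need the particular form of the perturbation, so we give a proof.

\begin{lemma}
\label{lem:attain}
Let $F:\ell^1_+(J)\to\mathbb R$ be lower semi-continuous, with $F(\lambda)\geq\|\lambda\|_1$. There is a $\xi:J\to[0,1]$ such that $\{j:\xi_j<1-\ep\}$ is finite for all $\ep>0$, and $F+\langle\xi,\cdot\rangle$ attains its minimum.
\end{lemma}

\begin{proof}
Put $F_1=F$. Given $F_s$, with infimum $z_s$, choose $\lambda^s$ with $F_s(\lambda^s)\leq z_s+4^{-s}$ and a finite set $A_s$ with $\lambda^s(J\setminus A_s)\leq4^{-s}$. Define
\[
F_{s+1}(\lambda)=F_s(\lambda)+2^{-s}\lambda(J\setminus A_s).
\]
Then $z_s\leq z_{s+1}\leq z_s+2\cdot4^{-s}$. Hence, for $t>s$,
\[
z_s+2^{-s}\lambda^t(J\setminus A_s)\leq F_t(\lambda^t)\leq z_s+3\cdot4^{-s}.
\]
So $(\lambda^t)$ is bounded and $\lambda^t(J\setminus A_s)\leq3\cdot2^{-s}$ for $t>s$. A subsequence therefore converges in norm, to $\lambda$ say.

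Let $\xi_j=\sum_s2^{-s}1\{j\notin A_s\}$. It is at least $1-2^{-s}$ outside $A_1\cup\cdots\cup A_s$, and $F_s\uparrow F+\langle\xi,\cdot\rangle$. By lower semi-continuity, for every $s$,
\[
F_s(\lambda)\leq\lim_tF_t(\lambda^t)=\lim_tz_t\leq\inf\bigl(F+\langle\xi,\cdot\rangle\bigr).
\]
Let $s\to\infty$.
\end{proof}

\section{Proofs}
\label{app:proofs}

\subsection{Proofs for section~\ref{sec:cons}}

\begin{proof}[Proof of lemma~\ref{lem:G}]
\emph{(i)} Write $m=n_\beta$. If $\al\prec\beta$ then $n_\al<m^{10}$. So there are at most $m^{20}$ such labels, and each has $n_\al^2\leq m^{20}$ and
\[
\log w_\al\leq100(\log m)^{(4+\gamma_\beta-\zeta_m)/3}=100\,e^{-\sqrt{\log\log m}/3}\log w_\beta.
\]
Since $\log w_\beta\geq(\log m)^{4/3}$, both assertions hold for large $m$.

\emph{(ii)} Let $E=\exp(\pm\tau Z_k-B\tau^2)$ be one of the terms of \eqref{eq:e}, and put $\delta_n=\exp(-n^{1/4})$. Let $\psi\geq0$ be a function of a single block $Y_b$. Bound the factor of $E$ that belongs to this block by $e^\tau$, and apply Hoeffding's lemma to the other, independent blocks. As $B\tau^2\geq n^{3/10}/2$, we find for $q\in\{1,2\}$ and large $n$,
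\begin{equation}
\label{eq:block}
P\bigl(E^q\psi(Y_b)\bigr)\leq e^{q\tau}\exp\bigl(B\tau^2(q^2/8-q)\bigr)P\psi\leq\delta_n^2\,P\psi.
\end{equation}
This holds uniformly in $P$, $u$ and $k$. For large $n$ there are at most $4N^2\leq n$ terms $E$, so \eqref{eq:level} gives $Pe_n\leq\exp(-\frac1{10}\log^2n)+n\delta_n^2$. There are $n$ labels with $n_\al=n$, and each has $a_\al\leq n^2\exp((\log n)^{5/3})$. Both series in (ii) are therefore bounded by tails of convergent series. We also take $n_0$ so large that
\begin{equation}
\label{eq:kappa}
\kappa_n:=20\,n^6\delta_n\exp\bigl((\log n)^{5/3}\bigr)\quad\text{satisfies}\quad\sum_{n\geq m}\kappa_n\leq m^{-3}\quad\text{for all }m\geq n_0.
\end{equation}

\emph{(iii)} By uniform convergence it suffices to consider single terms. Both $Pu_\al^2$ and $P(u_\al P^n\phi_n(\cdot,X^n))$ are expectations of monomials, the latter in $2n$ observations. Furthermore,
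\[
P(u_\al E)=\exp\bigl(\mp\tau B\,Pk-B\tau^2\bigr)\sum_{r\geq0}\frac{(\pm\tau)^r}{r!}\,P\Bigl(u_\al\Bigl(\sum_bk(Y_b)\Bigr)^r\Bigr).
\]
The series converges uniformly in $P$, and each of its terms is a linear combination of expectations of monomials.

\emph{(iv)} Norm convergence in $U$ implies convergence of each coordinate in $\mu$-probability, hence in $P$-probability. Since $e_n$ is bounded for fixed $n$, continuity follows from bounded convergence and (ii).

For concavity, consider a segment $u+tv$, $0\leq t\leq1$, in $U$. Primes denote derivatives in $t$, and all estimates hold at every point of the segment. Fix $\al$ with $n_\al=n$ and one term $E$, with monomial $k$. Let $D$ be the sum of the absolute values of the derivatives of the factors of $k$. There are at most $N$ factors, each takes values in $[0,1]$, and each is affine in $t$. Hence
\[
|k'|\leq D,\qquad|k''|\leq D^2,\qquad PD^2\leq N^2V,\qquad\text{where }V=\sum_{\sigma:\,n_\sigma\leq N}Pv_\sigma^2.
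\]
With $S=\sum_b(D(Y_b)^2+PD^2)$ we have $(Z_k')^2\leq2BS$ and $|Z_k''|\leq S$. By \eqref{eq:block}, $P(E^qS)\leq2BN^2\delta_n^2V$ for $q\in\{1,2\}$. Since $\tau\leq1$,
\[
\begin{split}
\bigl|\bigl((u_\al+tv_\al)E\bigr)''\bigr|&\leq2|v_\al||Z_k'|E+\bigl((Z_k')^2+|Z_k''|\bigr)E\\
&\leq\delta_nv_\al^2+2B\delta_n^{-1}SE^2+(2B+1)SE.
\end{split}
\]
As $BN\leq n$, the expectation of the right-hand side is at most
\[
\delta_nPv_\al^2+10n^2\delta_nV\leq10n^2\delta_n\sum_{\sigma:\,n_\sigma\leq n}Pv_\sigma^2.
\]
The term of \eqref{eq:G} that involves $\phi_n$ is affine in $t$. Now sum over the terms $E$ and over all $\al$ with $n_\al\leq M$. The second derivative of this partial sum of \eqref{eq:G} is at most
\[
\sum_{n=n_0}^M\kappa_n\sum_{\sigma:\,n_\sigma\leq n}Pv_\sigma^2-2\sum_{\sigma:\,n_\sigma\leq M}s_\sigma Pv_\sigma^2\leq0,
\]
by \eqref{eq:kappa}. So the partial sums are concave, and so is their limit.

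\emph{(v)} The function $e_{n_\al}$ does not depend on $u_\al$, and $(u_\al+v_\al)^2-u_\al^2\leq2v_\al$. So the term of \eqref{eq:G} with label $\al$ increases by at least $2a_\al P(v_\al e_{n_\al})-2s_\al Pv_\al$. Other terms change only if their sample size $n$ satisfies $N_n\geq n_\al$. For those, $PD\leq NPv_\al$ along the segment, and \eqref{eq:block} gives
\[
P|E'|\leq P\Bigl(E\sum_b\bigl(D(Y_b)+PD\bigr)\Bigr)\leq2n\delta_n^2\,Pv_\al.
\]
Together they change by at most $\sum_{n>n_\al}\kappa_nPv_\al\leq s_\al Pv_\al$.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:base}]
The topology of $\rho$ is generated by countably many measurable functions, so its open sets are measurable. The function $\omega_r$ is the difference of a lower and an upper semi-continuous function, and is therefore measurable. Lower semi-continuity of $c$ says that $\omega_r\downarrow0$ pointwise as $r\downarrow0$.

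By Egorov's theorem there are increasing sets $A_i$, with $\Pi_1(A_1)\geq1-\eta$ and $\Pi_1(A_i)\to1$, on each of which this convergence is uniform. Put $K_n=A_{i(n)}$, where $i(n)\to\infty$ so slowly that $\sup_{K_n}\omega_{2r_n}\to0$. Let $\Lambda_0$ equal $\Pi_1$ on $A_1$ and $\ep_i\Pi_1$ on $A_{i+1}\setminus A_i$, where $\ep_i\in(0,1]$ satisfies
\[
\ep_i\sum_{\al:\,i(n_\al)\leq i}2a_\al\leq2^{-i}\eta.
\]
This is possible because the sum has finitely many terms. Summing over $i$ gives the second assertion.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:saddle}]
Let $F(\lambda)=\sup_{u\in U}L(\lambda,u)$. By \eqref{eq:small} it is finite and $F(0)\leq2\eta$. Also $F(\lambda)\geq L(\lambda,0)\geq\|\lambda\|_1$.

To see that $F$ is lower semi-continuous, let $u^M$ be obtained from $u$ by setting the coordinates with $n_\al>M$ to zero. Then $\sup_j|h_j(u^M)|<\infty$, so $L(\cdot,u^M)$ is continuous. As $M\to\infty$, we have $h_0(u^M)\to h_0(u)$, and $\sum_j\lambda_jR_j(u^M)\to\sum_j\lambda_jR_j(u)$ by dominated convergence. The terms $-n_\beta^2Pu_\beta^2$ only increase under truncation. Hence $\liminf_ML(\lambda,u^M)\geq L(\lambda,u)$, and $F$ is a supremum of continuous functions.

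Lemma~\ref{lem:attain} now provides $\xi$ satisfying (i), and a minimizer $\lambda$ of $F+\langle\xi,\cdot\rangle$. If $z$ is the minimum, then $\|\lambda\|_1\leq z\leq F(0)\leq2\eta$.

The functions $h_0-z$ and $h_j+\xi_j$, $j\in J$, are concave and norm-continuous, hence weakly upper semi-continuous on the weakly compact set $U$. A finite convex combination that gives positive weight to $h_0-z$ has a non-negative maximum, by the definition of $z$. Any other convex combination is positive at $u=0$. By lemma~\ref{lem:fan} there is a $u\in U$ with $h_0(u)\geq z$ and $h_j(u)+\xi_j\geq0$ for all $j$. Then
\[
z=F(\lambda)+\langle\xi,\lambda\rangle\geq L(\lambda,u)+\langle\xi,\lambda\rangle=h_0(u)+\sum_j\lambda_j\bigl(h_j(u)+\xi_j\bigr)\geq z.
\]
Equality holds throughout, which proves (ii) and (iii).
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:post}]
Regard $\Lambda$ as a measure on pairs, and define functions of the sample by
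\[
m=\int p^n\,d\Lambda,\qquad g=\int\Delta_\al\,p^n\,d\Lambda.
\]
Both are $\mu^n$-integrable. Since $\Lambda$ dominates $\Pi'$, we have $m>0$ almost surely under every $P_0$. The posterior mean of $\Delta_\al$ is $g/m$.

By \eqref{eq:h} and \eqref{eq:prior}, up to a constant that does not depend on $u$,
\[
\begin{split}
L(\lambda,u)={}&\int G_P(u)\,d\Lambda-\sum_{\beta\in I}a_\beta\int Pu_\beta^2\,d\Lambda_\beta(P)\\
&+\sum_{\sigma\in I}2a_\sigma\int\bigl(1\{\sigma\prec\beta\}+1\{\beta=0,\,P\notin K_{n_\sigma}\}\bigr)Pu_\sigma\,d\Lambda(\beta,P).
\end{split}
\]
Let $A=\{u_\al<1,\ g>(u_\al+1/n)m\}$. Increase the coordinate $u_\al$ by $v_\al=t(1-u_\al)1_A$, where $0<t\leq1$, and leave the others unchanged. By lemma~\ref{lem:saddle}(iii), lemma~\ref{lem:G}(v) and the bound $\int p^n\,d\Lambda_\al\leq m$,
\[
0\geq L(\lambda,u+v)-L(\lambda,u)\geq\int v_\al\bigl(2a_\al g-3s_\al m-a_\al(2u_\al+v_\al)m\bigr)\,d\mu^n.
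\]
Divide by $t$ and let $t\downarrow0$:
\[
\int_A(1-u_\al)\bigl(2a_\al(g-u_\al m)-3s_\al m\bigr)\,d\mu^n\leq0.
\]
As $2a_\al/n\geq3s_\al$, the integrand is strictly positive on $A$. So $\mu^n(A)=0$, which proves the assertion on $\{u_\al<1\}$. On $\{u_\al=1\}$ it is trivial.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:W}]
By \eqref{eq:match}, $P_n\to P_0$ in $\scrT_u$ and $\rho(P_n,P_0)\leq r_n\to0$. Hence $\liminf c_i(P_n)\geq c_i(P_0)$ for every $i$. In view of $c=\sum_i2^{-i}c_i$ and Fatou's lemma, it suffices to show that
\begin{equation}
\label{eq:limsup}
\limsup c(P_n)\leq c(P_0).
\end{equation}
Passing to further subsequences, we may assume that one of the following four cases applies for all $n$.

\emph{Case 1: $\beta_n=0$.} Then $P_n\in K_n$ and $c(P_n)\leq c(P_0)+\omega_{2r_n}(P_n)$. Apply lemma~\ref{lem:base}.

In the other cases $\beta_n\in I$ and $(\beta_n,P_n)\in J$, so that $c(P_n)\leq\gamma_{\beta_n}$.

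\emph{Case 2: $\gamma_{\beta_n}<c(P_0)$.} Then \eqref{eq:limsup} is immediate.

\emph{Case 3: $n_{\beta_n}>N_n$.} Since $\al_n\not\prec\beta_n$, we have $\gamma_{\beta_n}<\gamma_{\al_n}+\zeta_{n_{\beta_n}}$. The right-hand side tends to $c(P_0)$.

\emph{Case 4: $n_{\beta_n}\leq N_n$ and $\gamma_{\beta_n}\geq c(P_0)$.} Write $\beta=\beta_n$. Now $(\beta,P_0)\in J$, so lemma~\ref{lem:saddle}(ii) gives
\[
h_{\beta,P_n}(u)+\xi_{\beta,P_n}=0\leq h_{\beta,P_0}(u)+\xi_{\beta,P_0}.
\]
Since $u_\beta^2\in\scrK_n$, \eqref{eq:match} gives $n_\beta^2|P_nu_\beta^2-P_0u_\beta^2|\leq2/N_n$. Therefore
\begin{equation}
\label{eq:key}
c(P_n)-c(P_0)\leq\frac2{N_n}+\bigl(R_{\beta,P_0}(u)-R_{\beta,P_n}(u)\bigr)+\bigl(1-\xi_{\beta,P_n}\bigr).
\end{equation}
We may assume that the pairs $(\beta_n,P_n)$ are either all equal or all distinct. If they are equal, then $\rho(P_n,P_0)=0$, and lower semi-continuity gives $c(P_n)=c(P_0)$.

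If they are distinct, the last term of \eqref{eq:key} tends to zero by lemma~\ref{lem:saddle}(i). For the middle term, we may assume that either $n_{\beta_n}\to\infty$ or $\beta_n$ is constant. In the first case it tends to zero by \eqref{eq:small}. In the second it tends to zero because $P\mapsto R_{\beta,P}(u)$ is $\scrT_u$-continuous, by lemma~\ref{lem:G}(iii).
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:core}]
The prior \eqref{eq:prior} satisfies $\|\Pi-\Pi_0\|\leq7\eta$, and it is discrete if $\Pi_0$ is. Fix $P_0$. Since $(\al_n,P_0)\in J$, lemma~\ref{lem:saddle}(ii) and \eqref{eq:small} give
\[
P_0u_{\al_n}^2\leq4/n^2.
\]
So $u_{\al_n}(X^n)\to0$ almost surely. By lemma~\ref{lem:post}, the posterior mean of $1\wedge\Delta_{\al_n}$ tends to zero almost surely. This implies \eqref{eq:coreB}.

By lemma~\ref{lem:G}(ii) and the Borel-Cantelli lemma, almost surely $e_n(P_0,X^n;u)<1$ for all large $n$. For such $n$, apply \eqref{eq:fit} to both $P$ and $P_0$. It shows that posterior-almost-every pair with $\Delta_{\al_n}(\beta,P)<1$ lies in $W_n$. Hence $\Pi(W_n|X^n)\to1$ almost surely. By lemma~\ref{lem:W}, the set in \eqref{eq:coreA} is disjoint from $W_n$ for all large $n$.
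\end{proof}

\subsection{Proofs for sections~\ref{sec:sep} and~\ref{sec:marg}}

\begin{proof}[Proof of lemma~\ref{lem:TV}]
For all $j$ we have
\[
c_i(P)\geq|P(A_{ij})-Q_i(A_{ij})|\geq d_{TV}(Q_i,Q_j)-d_{TV}(P,Q_j).
\]
Letting $Q_j$ approach $P$ shows that $c_i(P)=\sup_j|P(A_{ij})-Q_i(A_{ij})|$, a supremum of $\rho$-continuous functions.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:baire}]
Put $f_i(P)=1\wedge d(f(P),\theta_i)$. Consistency implies that $Pt_{i,n}\to f_i(P)$ for all $P$. So the $f_i$ are measurable, and hence so is $f$. It also follows that $c_{i,m}(P)\to0$ as $m\to\infty$, and that $|f_i(P)-Pt_{i,m}|\leq c_{i,m}(P)$.

Choose $i$ with $f_i(P_0)<\ep$, and then $m$ with $c_{i,m}(P_0)<\ep$. For $P$ as in the statement,
\[
f_i(P)\leq c_{i,m}(P)+|Pt_{i,m}-P_0t_{i,m}|+c_{i,m}(P_0)+f_i(P_0)<5\ep<1.
\]
The triangle inequality through $\theta_i$ completes the proof.
\end{proof}

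\begin{proof}[Proof of theorem~\ref{thm:main}]
It remains to show that (ii) implies (i). With $f_i$ as above, let $T_n=\theta_i$ for the first $i$ such that the posterior mean of $f_i$ is within $1/n$ of its infimum over $i$. Let $D_n$ be the posterior mean of $1\wedge d(f(P),f(P_0))$. The infimum is at most $D_n$, so $1\wedge d(T_n,f(P_0))\leq2D_n+1/n$. This tends to zero almost surely.
\end{proof}

\subsection{Proofs for section~\ref{sec:rates}}

\begin{proof}[Proof of theorem~\ref{thm:rates}]
Enlarge $\scrE$ so that it is closed under multiplication by positive integers, and enumerate it as $\ep^1,\ep^2,\ldots$. To the statistics in \eqref{eq:cim} add
\[
t^i_{m,m'}=1\bigl\{d(T_m(Y),T_{m'}(Y'))>2\ep^i_m\bigr\},
\]
where $Y,Y'$ are disjoint samples of sizes $m,m'$. The sets
\[
F_{i,r}=\bigl\{P:Pt^i_{m,m'}\leq1/50\text{ for all }m'\geq m\geq r\bigr\}
\]
are $\rho$-closed. Add the indicators of their complements to the functions $c_{i,m}$. If $P\in F_{i,r}$, then letting $m'\to\infty$ and using consistency gives
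\begin{equation}
\label{eq:conc}
P\bigl(d(T_m,f(P))>3\ep^i_m\bigr)\leq1/50\quad\text{for all }m\geq r.
\end{equation}

Next we define the tests, for large $n$. Write $b=\lceil\log^2n\rceil$ and $m=m_n$. Let $y_1,\ldots,y_b$ and $x_1,\ldots,x_b$ be the values of $T_m$ on $b$ disjoint blocks of the first and the second sample, respectively. Let $\phi_n$ be the indicator of the event that, for some $i\leq n$ and $l\leq b$,
\begin{equation}
\label{eq:two}
\sum_{l'\neq l}\Bigl(1\{d(x_{l'},x_l)\leq2\ep^i_m\}-1\{d(y_{l'},x_l)\leq2\ep^i_m\}\Bigr)\geq b/2.
\end{equation}
Under $P^{2n}$ and given $x_l$, the summands are independent, centred and bounded by one. Hoeffding's inequality gives $P^{2n}\phi_n\leq nb\,e^{-b/8}$, so \eqref{eq:level} holds. Let $\Pi$ be a prior provided by theorem~\ref{thm:core}. It is everywhere consistent for $f$, by lemma~\ref{lem:baire}.

Let $P_0$ and $(\ep_n)$ be as in the statement. There are a multiple $\ep^i$ of $(\ep_n)$ and an $r$ such that
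\[
P_0\bigl(d(T_m,f(P_0))>\ep^i_m\bigr)\leq1/100\quad\text{for all }m\geq r.
\]
As $\ep^i$ is non-increasing, $P_0\in F_{i,r}$. So $\Pi(F_{i,r}|X^n)\to1$ almost surely, by \eqref{eq:coreA}. By Hoeffding's inequality and the Borel-Cantelli lemma, almost surely for all large $n$, at least $0.9b$ of the values $x_l$ computed from $X^n$ lie within $\ep^i_m$ of $f(P_0)$. Fix such a sample and such an $l$. The first indicators in \eqref{eq:two} then sum to at least $0.9b-1$.

Suppose that $P\in F_{i,r}$ and $d(f(P),f(P_0))>6\ep^i_m$. Any $y_{l'}$ within $3\ep^i_m$ of $f(P)$ is farther than $2\ep^i_m$ from $x_l$. By \eqref{eq:conc} and Markov's inequality, the second indicators in \eqref{eq:two} sum to at most $b/4$, with $P^n$-probability at least $1/2$. For large $n$ it follows that $P^n\phi_n(\cdot,X^n)\geq1/2$. By \eqref{eq:coreB}, the posterior mass of these $P$ tends to zero almost surely.
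\end{proof}

\begin{proof}[Proof of corollary~\ref{cor:balls}]
We use Birg\'e's model selection theorem \cite{Birge06}, for models that consist of single points. It states that, given countably many distributions $Q$ with weights $\pi(Q)\geq1$ such that $\sum_Qe^{-\pi(Q)}\leq1$, there is an estimator $T_n$ taking values among them with
\[
P_0H^2(T_n,P_0)\leq C\inf_Q\bigl(H^2(Q,P_0)+\pi(Q)/n\bigr)
\]
for all $P_0$, where $C$ is a universal constant.

Let $\bar\Pi$ be the average of $\Pi_0$ and a discrete prior with dense atoms. Fix $n$. For $j\geq1$, let $S_j$ be the set of $Q\in\scrP$ whose closed ball of radius $\sqrt{j/n}$ has $\bar\Pi$-mass at least $e^{-j}/2$. Choose a maximal subset of $S_j$ with mutual distances greater than $2\sqrt{j/n}$. The corresponding balls are disjoint, so it has at most $2e^j$ points. Give these points weight $2j+1$, using the smallest $j$ if a point occurs more than once. The weights meet the condition above, and the resulting estimator satisfies
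\[
P_0H^2(T_n,P_0)\leq7Cj/n\quad\text{whenever }P_0\in S_j.
\]
Since $\bar\Pi$ has full support, every $P_0$ lies in $S_{\lceil n\ep^2\rceil}$ for each fixed $\ep>0$ and large $n$. So $T_n$ is consistent everywhere. Under \eqref{eq:balls}, $P_0\in S_{\lceil n\ep_n^2\rceil}$ for large $n$, so that $H(T_n,P_0)=O_{P_0}(\ep_n)$. Apply theorem~\ref{thm:rates} with $f(P)=P$ and $d=H$.
\end{proof}

\end{document}
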